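\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\kcls}[1]{\langle #1\rangle}
\DeclareMathOperator{\udim}{udim}
\DeclareMathOperator{\id}{id}

\title[Class groups of simple Dedekind domains]{A short proof that every abelian group is the class group of a simple Dedekind domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Smertnig realizes every abelian group as the class group of a noncommutative simple Dedekind domain, over any field and with arbitrarily many maximal right ideals in each class.
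We give a short and elementary proof.
The coefficient ring of our example is the degree zero part of a localized graded polynomial ring.
Its ideals are described by greatest common divisors of polynomials, and this description replaces the theory of Krull monoids and Krull domains.
\end{abstract}

\maketitle

\section{Introduction}

Domains in this paper need not be commutative.
Claborn \cite{claborn} proved that the class groups of commutative Dedekind domains exhaust all abelian groups.
Other proofs are due to Leedham-Green \cite{leedham-green} and, building on work of Rosen \cite{rosen}, to Clark \cite{clark}.

A domain $T$ is called a \emph{Dedekind domain} if, on both sides, nonzero submodules of progenerators are again progenerators \cite[Chapter 5]{mcconnell-robson}.
Its \emph{class group} $G(T)$ is the kernel of the map $\udim\colon K_0(T)\to\bZ$ given by uniform dimension.
The class of a nonzero right ideal $I$ is $[I]=\kcls{I}-\kcls{T}\in G(T)$, where angle brackets denote elements of $K_0(T)$.
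Levy and Robson \cite[Problem 54.7]{levy-robson} asked which class groups occur for simple rings, and Smertnig gave the following answer.

\begin{thm}[{\cite[Theorem 1.1]{smertnig}}]\label{t-main}
For every abelian group $G$, every field $K$, and every cardinal $\kappa$, there is a noncommutative simple Dedekind domain $T$ which is a $K$-algebra, satisfies $G(T)\cong G$, and has at least $\kappa$ maximal right ideals in every class of $G(T)$.
\end{thm}

The difficulty is to find a commutative Dedekind domain $R$ with class group $G$, together with an automorphism that fixes every ideal class but no nonzero proper ideal.
The proof in \cite{smertnig}, which is the only one we know of, obtains $R$ by localizing the algebra $K[H]$ of a Krull monoid $H$.
It uses divisor theories, the description of the class group and the height one primes of $K[H]$, a total order on the quotient group of $H$ adapted to the automorphism, and Nagata's theorem.

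We need none of these, because we compute in a polynomial ring containing $K[H]$, where factorization is unique.
There are three steps.
\begin{enumerate}
\item Grade a polynomial ring $A$ by $G$, with infinitely many variables in each degree, and let $\sigma$ shift the variables.
Invert suitable irreducible polynomials of degree $0$ to get a graded ring $B$, and put $R=B_0$.
\item Show that each nonzero ideal $\fa$ of $R$ equals $dB_{-g}$, where $d$ is the greatest common divisor of the polynomials in $\fa$ and $g$ is the degree of $d$.
It follows that $R$ is a Dedekind domain and that $g$ is the class of $\fa$.
The shift preserves $g$, but it moves $\fa$ unless $d$ is constant.
\item Let $T$ be the skew Laurent series ring $R((x;\sigma))$.
\end{enumerate}
The first two steps occupy Section~\ref{s-construction}.
What is needed for the third is proved in Section~\ref{s-background}.

\begin{remark}
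The degree zero part of $A$, with its shift, is the algebra $K[H]$ used in \cite{smertnig}.
Inverting polynomials that are linear in new variables is Claborn's device \cite{claborn}.
Representing divisor classes by the components of a graded factorial ring is the idea behind Cox rings; see \cite{cox,bechtold}.
Vitas \cite{vitas} proved that $R((x;\sigma))$ is a Dedekind domain for every commutative Dedekind domain $R$, and that it has the same $K_0$ as $R$ if $\sigma$ fixes all ideal classes.
We claim no novelty for Section~\ref{s-background}, and include its proofs to keep the argument self-contained.
Our contribution is the second step.
\end{remark}

\section{Background: Class groups and skew Laurent series rings}\label{s-background}

Rings have an identity, and modules are right modules unless stated otherwise.
In this section $R$ is a commutative Dedekind domain that is not a field, $F$ is its quotient field, and $\sigma$ is an automorphism of $R$, extended to $F$.
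We call $R$ \emph{$\sigma$-simple} if $\sigma(\fa)\ne\fa$ for every nonzero proper ideal $\fa$.

\subsection{Class groups}\label{ss-class}
We write the ideal class group $\cC(R)$ additively, and let $\sigma_*$ be its automorphism $[\fa]\mapsto[\sigma(\fa)]$.
Recall that nonzero ideals $\fa$, $\fb$ have the same class precisely when they are isomorphic, and that $\fa\oplus\fb\cong R\oplus\fa\fb$.
Every finitely generated $R$-module $M$ has a \emph{Steinitz class} $c(M)\in\cC(R)$.
It is additive on short exact sequences, and $c(\fa)=[\fa]$ for nonzero ideals $\fa$ \cite[Chapter VII, \S4.7]{bourbaki}.

Let $T$ be a domain whose left and right ideals are all finitely generated and projective.
By Kaplansky's theorem \cite[\S2E]{lam}, each submodule of $T^n$ is isomorphic to a finite direct sum of right ideals, and likewise on the left.
If $T$ is simple, then every nonzero projective module has trace ideal $T$ and so is a generator.
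Thus $T$ is then a Dedekind domain.
Since nonzero right ideals of a Noetherian domain have uniform dimension $1$, their classes generate $G(T)$.

\subsection{Skew Laurent series rings}\label{ss-series}
Let $T=R((x;\sigma))$ be the ring of formal series $\sum_{i\ge m}a_ix^i$ with $m\in\bZ$ and $a_i\in R$, multiplied according to $xa=\sigma(a)x$.
Lowest terms multiply, so $T$ is a domain.
Let $V=R[[x;\sigma]]$ be the subring of power series.
Then $xV=Vx$, and the elements of $1+Vx$ are units by the geometric series.
The same holds with $F$ in place of $R$.

Let $\fa$ be an ideal of $R$.
As a left $R$-module, $T$ is torsion-free and hence flat, so $\fa\otimes_RT\cong\fa T$.
Since $\fa$ is finitely generated, $\fa T$ consists of all series with coefficients in $\fa$, and $\fa V$ of all such power series.
This has the following consequence.
\begin{itemize}
\item[$(*)$] If $J$ is an additive subgroup of $F((x;\sigma))$ with $\fa T\subsetneq J$, then some nonzero element of $J$ has its lowest coefficient outside $\fa$.
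\end{itemize}
Indeed, take a series in $J\smallsetminus\fa T$ and subtract the terms that precede its first coefficient outside $\fa$.

For a right ideal $I$ of $T$, let $\lambda(I)$ be the ideal of $R$ formed by the constant terms of the elements of $I\cap V$.
As $x$ is a unit, $\lambda(I)$ contains the lowest coefficient of every nonzero element of $I$.
If $\lambda(I)=R$, then $I$ meets $1+Vx$, and so $I=T$.

\begin{prop}[cf.\ \cite{vitas}]\label{p-dedekind}
Suppose that $R$ is $\sigma$-simple.
\begin{enumerate}
\item Every nonzero right ideal $I$ of $T$ is isomorphic to $\lambda(I)T$.
\item $T$ is a noncommutative simple Dedekind domain.
\item If $\fp$ is a maximal ideal of $R$, then $\fp T$ is a maximal right ideal of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $\fa=\lambda(I)$ and write $1=\sum_ia_ib_i$ with $a_i\in\fa$ and $b_i\in\fa^{-1}$.
Choose $f_i\in I\cap V$ with constant term $a_i$.
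Then $u=\sum_if_ib_i\in F[[x;\sigma]]$ has constant term $1$, and $u\fa\subset I$.
Hence $\fa T\subset u^{-1}I$.
Left multiplication by $u^{-1}$ does not change lowest coefficients, so $(*)$ forces $\fa T=u^{-1}I\cong I$.

(2) By (1), all right ideals of $T$ are finitely generated and projective.
So are all left ideals, because $T^{\mathrm{op}}\cong R((x;\sigma^{-1}))$.
If $I$ is a nonzero two-sided ideal, then $xIx^{-1}=I$ gives $\sigma(\lambda(I))=\lambda(I)$, whence $\lambda(I)=R$ and $I=T$.
Thus $T$ is simple, and it is a Dedekind domain by Section~\ref{ss-class}.
Since $R$ is $\sigma$-simple and not a field, $\sigma\ne\id$, so $T$ is noncommutative.

(3) Clearly $\fp T\ne T$.
If $I\supsetneq\fp T$ is a right ideal, then $\lambda(I)\supsetneq\fp$ by $(*)$, and so $I=T$.
\end{proof}

The next proof uses the familiar argument that the class of the reduction of a lattice is independent of the lattice, as in \cite[\S15.2]{serre}.

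\begin{prop}[cf.\ \cite{vitas}]\label{p-class}
If $R$ is $\sigma$-simple and $\sigma_*=\id$, then $\beta\colon\cC(R)\to G(T)$, $[\fa]\mapsto[\fa T]$, is an isomorphism.
\end{prop}

\begin{proof}
The isomorphisms $\fa T\cong\fa\otimes_RT$ and $\fa\oplus\fb\cong R\oplus\fa\fb$ show that $\beta$ is a well-defined homomorphism.
It is surjective by Proposition~\ref{p-dedekind}(1).

For injectivity, let $P$ be a finitely generated $T$-module.
If $N'\subset N$ are $R$-submodules of $P$ and $N/N'$ is finitely generated, then
\begin{equation}\label{e-shift}
c(Nx/N'x)=c(N/N').
\end{equation}
Indeed, $N/N'$ has a finite filtration with cyclic factors, and multiplication by $x$ turns a factor $R/\fb$ into a factor $R/\sigma^{-1}(\fb)$.
These have the same Steinitz class, since $\fb\cong\sigma^{-1}(\fb)$.

Call a finitely generated $V$-submodule $L\subset P$ a \emph{lattice} if $LT=P$.
For $k\ge0$, the module $Lx^k$ is then a lattice too, and $L/Lx^k$ is finitely generated over $R$.
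For large $k$, it lies in any prescribed lattice.
We claim that $c(L/Lx)=c(L'/L'x)$ for any two lattices $L$ and $L'$.
By \eqref{e-shift} we may replace $L'$ by some $L'x^k$, and so assume $L'\subset L$.
As $L'x$ contains some $Lx^l$, the $R$-module $L/L'x$ is finitely generated, and
\[
c(L/Lx)+c(Lx/L'x)=c(L/L'x)=c(L/L')+c(L'/L'x).
\]
The claim now follows from \eqref{e-shift}.

If $[\fa T]=0$, then $\fa T\oplus T^n\cong T^{n+1}$ for some $n$.
Comparing the lattices $\fa V\oplus V^n$ and $V^{n+1}$ gives $[\fa]=c(\fa\oplus R^n)=c(R^{n+1})=0$.
\end{proof}

\section{Construction and main results}\label{s-construction}

Fix an abelian group $G$, a field $K$, and a nonempty set $\Omega$ of cardinality at least $\kappa$.
The polynomial ring
\[
A=K[\,X_{g,\omega,n}\mid g\in G,\ \omega\in\Omega,\ n\in\bZ\,]
\]
is factorial.
Give it the grading $A=\bigoplus_{g\in G}A_g$ in which $X_{g,\omega,n}$ has degree $g$.
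The words \emph{degree} and \emph{homogeneous} refer to this grading, while \emph{total degree} has its usual meaning.
Let $\sigma$ be the $K$-algebra automorphism of $A$ with $\sigma(X_{g,\omega,n})=X_{g,\omega,n+1}$.

Let $S$ be the multiplicative set generated by $K^\times$ and by those irreducible elements of $A$ that lie in $A_0$ and involve at least two variables.
Put
\[
B=S^{-1}A=\bigoplus_{g\in G}B_g,\qquad B_g=S^{-1}A_g,\qquad R=B_0.
\]
Since $\sigma(S)=S$, the map $\sigma$ extends to an automorphism of $B$ with $\sigma(B_g)=B_g$ for all $g$.
Every divisor in $A$ of an element of $S$ lies in $S$.
Therefore all units of $B$ lie in $B_0$.

\begin{lemma}\label{l-gcd}
The greatest common divisor of finitely many nonzero homogeneous elements of $A$ is homogeneous.
\end{lemma}

\begin{proof}
It suffices to treat two elements $a$ and $b$.
Let $m$ be their least common multiple, and $m'$ a nonzero homogeneous component of $m$.
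The ideal $mA=aA\cap bA$ is graded, so $m$ divides $m'$.
The total degree of $m'$ is at most that of $m$, so $m'\in K^\times m$.
Thus $m$ is homogeneous, and hence so is $\gcd(a,b)=ab/m$.
\end{proof}

\begin{lemma}\label{l-generate}
If $b_1,\dots,b_r\in A_g$ are nonzero and have greatest common divisor $1$, then
\[
B_{g+h}=b_1B_h+\dots+b_rB_h\qquad\text{for all }h\in G.
\]
In particular, $B_gB_h=B_{g+h}$ for all $g$, $h\in G$.
\end{lemma}

\begin{proof}
Repeating $b_1$ if necessary, assume $r\ge2$.
Choose distinct variables $Y_1,\dots,Y_r$ of degree $-g$ that occur in none of the $b_i$, and put $s=b_1Y_1+\dots+b_rY_r\in A_0$.
In any factorization of $s$ into two factors, one factor is free of $Y_1,\dots,Y_r$.
It divides all $b_i$ and so is constant.
Hence $s$ is irreducible, and $s\in S$.
Every $z\in B_{g+h}$ can now be written as $z=\sum_ib_i(Y_iz/s)$, with $Y_iz/s\in B_h$.
The reverse inclusion is clear.
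For the last assertion, let $b_1$, $b_2$ be two distinct variables of degree $g$.
\end{proof}

\begin{thm}\label{t-commutative}
The ring $R$ is a commutative Dedekind domain and not a field.
It is $\sigma$-simple, $\cC(R)\cong G$, and $\sigma_*=\id$.
Every ideal class contains at least $\kappa$ maximal ideals.
\end{thm}

\begin{proof}
\emph{Ideals.}
Let $\fa$ be a nonzero ideal of $R$.
It is generated by $\fa\cap A\subset A_0$.
Let $d$ be the greatest common divisor in $A$ of the set $\fa\cap A$.
A nonzero polynomial has only finitely many divisors up to scalars, so $d$ is already the greatest common divisor of finitely many nonzero $a_1,\dots,a_r\in\fa\cap A$.
By Lemma~\ref{l-gcd}, $d\in A_g$ for some $g\in G$.
By Lemma~\ref{l-generate}, the elements $a_i/d\in A_{-g}$ generate $B_{-g}$ over $R$.
Hence $dB_{-g}\subset\fa\subset dB\cap R=dB_{-g}$, that is,
\begin{equation}\label{e-ideal}
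\fa=dB_{-g}.
\end{equation}

\emph{The class group.}
For any nonzero $d\in A_g$ and $e\in A_h$, the sets $dB_{-g}$ and $eB_{-h}$ are nonzero ideals of $R$, and Lemma~\ref{l-generate} gives
\begin{equation}\label{e-product}
(dB_{-g})(eB_{-h})=deB_{-g-h}.
\end{equation}
For $h=-g$ the product is the principal ideal $deR$.
By \eqref{e-ideal}, every nonzero ideal is therefore invertible, so $R$ is a Dedekind domain.
As $dB_{-g}\cong B_{-g}$, the class $\theta(g)=[dB_{-g}]$ does not depend on $d$.
The map $\theta\colon G\to\cC(R)$ is a homomorphism by \eqref{e-product} and is surjective by \eqref{e-ideal}.
If $\theta(g)=0$, then $B_{-g}=uR$ for some $u\in B_{-g}$, and $1\in B_{-g}B_g\subset uB$.
So $u$ is a unit of $B$, which forces $g=0$.
Thus $\theta$ is an isomorphism.

\emph{The automorphism.}
We have $\sigma(dB_{-g})=\sigma(d)B_{-g}$, so $\sigma_*=\id$.
Suppose that $\fa$ is a nonzero ideal with $\sigma(\fa)=\fa$.
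Then $\sigma$ permutes $\fa\cap A$, so the greatest common divisor $d$ of this set satisfies $\sigma(d)\in K^\times d$.
The finite set of variables occurring in $d$ is therefore invariant under the shift, and so it is empty.
Hence $d\in K^\times$ and $g=0$ in \eqref{e-ideal}, which means $\fa=R$.

\emph{Maximal ideals.}
Let $X$ be a variable of degree $g$.
It divides no element of $S$, so $XB$ is a prime ideal of $B$ with $XB\cap A=XA$.
Thus $\fp_X=XB\cap R=XB_{-g}$ is a nonzero prime ideal of $R$, hence a maximal one, and its class is $\theta(g)$.
In particular, $R$ is not a field.
Since $1\in B_{-g}B_g$, we have $\fp_XB=XB$, so distinct variables give distinct ideals.
There are at least $\kappa$ variables of each degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Take $R$ and $\sigma$ as in Theorem~\ref{t-commutative}, and let $T=R((x;\sigma))$.
This is a $K$-algebra, as $\sigma$ fixes $K$ pointwise.
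By Propositions~\ref{p-dedekind} and~\ref{p-class}, it is a noncommutative simple Dedekind domain with $G(T)\cong\cC(R)\cong G$.
Each maximal ideal $\fp$ of $R$ gives a maximal right ideal $\fp T$ of class $\beta([\fp])$, and $\fp=\fp T\cap R$ is determined by $\fp T$.
So every class of $G(T)$ contains at least $\kappa$ maximal right ideals.
\end{proof}

\begin{remark}
The examples in \cite{smertnig} are skew Laurent polynomial rings, and Theorem~\ref{t-commutative} yields examples of that form as well.
Let $R$ be a $\sigma$-simple commutative Dedekind domain that is not a field.
Then $T'=R[x,x^{-1};\sigma]$ is a noncommutative simple Dedekind domain, extension of scalars identifies $K_0(T')$ with the cokernel of $\id-\sigma_*$ on $K_0(R)$, and $\fp T'$ is a maximal right ideal for every maximal ideal $\fp$ of $R$ \cite[Theorems 7.11.2 and 12.5.6, Lemma 6.9.15]{mcconnell-robson}.
A reader who quotes these three results, as is done in \cite{smertnig}, may skip Section~\ref{ss-series} and deduce Theorem~\ref{t-main} for $T'$ directly from Theorem~\ref{t-commutative}.
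\end{remark}

\end{document}
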